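\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dep}{\mathsf{D}}
\newcommand{\ind}{\mathrel{\mathsf{I}}}
\newcommand{\cdep}{\mathsf{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LD}{\mathcal{L}_{\mathsf{D}}}
\newcommand{\LI}{\mathcal{L}_{\mathsf{I}}}
\newcommand{\AX}{\mathit{AX}}
\newcommand{\prop}{\mathit{PROP}}
\newcommand{\conj}{\mathit{Conj}}
\newcommand{\dnf}{\mathit{DNF}}
\newcommand{\ubox}{[\mathsf{u}]}
\newcommand{\udiam}{\langle\mathsf{u}\rangle}
\newcommand{\ext}[1]{\llbracket #1\rrbracket}

\title{\textbf{Short Proofs for the Logics of Propositional
Determinacy and Independence}}
\author{Claude}
\date{Autonomous unpublished manuscript}

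\begin{document}
\maketitle

\begin{abstract}
\noindent
Goranko and Kuusisto proved that the team-based logics $\D$ and $\I$ of
propositional dependence and independence translate into the Kripke-style
logics $\LD$ and $\LI$, but that no such translation is compositional.
We obtain the impossibility theorem from one application of the pigeonhole
principle, to four formulae in one proposition symbol on a model with two
worlds. The argument assumes compositionality only for disjunction.
We also give a short direct proof of their completeness theorem for $\LD$
and $\LI$, which needs no translations and no earlier modal completeness
theorem.
\end{abstract}

\section{Introduction}

This paper simplifies the proofs of the principal results of Goranko and
Kuusisto \cite{GK} on determinacy and independence. We first recall the
setting and the earlier arguments.

\subsection{Teams and possible worlds: earlier work}

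In team semantics, which goes back to Hodges \cite{Hodges}, a formula is
evaluated at a set of assignments. Propositional Dependence Logic $\D$ and
Propositional Independence Logic $\I$ are interpreted in this way; see
\cite{YV,KMSV}. The logics $\LD$ and $\LI$ of \cite{GK} treat determinacy
and independence as modalities, evaluate formulae at single worlds, and
keep the connectives classical.

Two theorems of \cite{GK} are our main concern. The first says that $\D$
has no sound compositional translation into $\LD$, although $\LD$ is the
more expressive logic. Its proof in \cite[Section~6.4]{GK} uses two models
and three proposition symbols. It establishes three preliminary claims
about the translations of particular formulae and ends with a case
distinction. Along the way it needs compositionality for both constancy
and disjunction, and a restriction on the symbols occurring in the
translation of an atom. Yang \cite{Yang} proves related impossibility
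results for translations between team-based logics. Aloni et al.\
\cite{ABBBK} translate team-based logics into modal logics over
semilattices; there the models are transformed as well, whereas here they
are kept fixed.

The second theorem gives sound and complete axiomatizations of $\LD$ and
$\LI$. In \cite[Section~7]{GK} each logic is translated into its
non-contingency fragment. That fragment is translated into S5 and back,
and the completeness of S5 is then invoked. Fan \cite{Fan} axiomatizes
determinacy over various classes of frames, likewise by reduction to known
completeness theorems for non-contingency.

\subsection{Contributions and plan of the paper}

Our proof of the first theorem rests on one observation. On a team of two
worlds, disjunction distinguishes four formulae that the team fails to
satisfy, while a set of two worlds has only three proper subsets. The idea
of refuting compositionality by counting meanings is due to Cameron and
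Hodges \cite{CH}, who showed that the formulae of first-order IF logic with
one free variable cannot be interpreted compositionally by subsets of the
domain. What we add is a propositional instance of this idea that is small
enough to be read off a table of eight entries.

For the second theorem we build a model directly in the full language.
The ingredients are familiar: the canonical model method \cite{BRV}, applied
to non-contingency in \cite{Hum,Demri,FWD}, and the definition of necessity
as truth together with non-contingency \cite{MR}. The simplification is
that the translations, the simulation of S5 derivations and the appeal to
a modal completeness theorem all disappear. One truth lemma serves both
logics.

Section~\ref{prelim} contains the definitions. Section~\ref{express}
proves the impossibility theorem, after a brief proof of the strict
containment theorem of \cite{GK}. Section~\ref{axioms} proves
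completeness, and Section~\ref{conclusion} concludes. We use no result
of \cite{GK}, and the only outside facts we need concern classical
propositional logic.

\section{Preliminaries}\label{prelim}

Fix a countably infinite set $\prop$ of proposition symbols. A
\emph{state description model}, or simply a \emph{model}, is a possibly
empty set $W$ of assignments $w:\prop\to\{0,1\}$, called \emph{worlds}.
A bar, as in $\bar\varphi$, indicates a finite tuple.

\subsection{The logics $\LD$ and $\LI$}

The formulae of $\LD$ are built from $\prop$ by $\neg$, $\to$ and the
construct $\dep(\bar\varphi;\psi)$, where $\bar\varphi$ may be empty.
In $\LI$ this construct is replaced by
$\bar\varphi\ind_{\bar\theta}\bar\psi$, where only $\bar\theta$ may be
empty. The other connectives are the usual abbreviations, and $\top$ and
$\bot$ stand for $p\vee\neg p$ and $p\wedge\neg p$.

The relation $W,w\models\varphi$, for $w\in W$, has the classical clauses
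for proposition symbols, $\neg$ and $\to$. Two worlds of $W$ \emph{agree}
on a tuple if they give the same truth value to each of its entries.
The remaining clauses do not depend on $w$:
\begin{itemize}
\item $\dep(\bar\varphi;\psi)$ is true iff any $u,v\in W$ that agree on
$\bar\varphi$ also agree on $\psi$.
\item $\bar\varphi\ind_{\bar\theta}\bar\psi$ is true iff for any
$u,v\in W$ that agree on $\bar\theta$, some world of $W$ agrees with $u$
on $\bar\theta$ and $\bar\varphi$, and with $v$ on $\bar\psi$.
\end{itemize}
The \emph{truth set} of $\varphi$ is
$\ext{\varphi}_W=\{w\in W\mid W,w\models\varphi\}$. We write
$W\models\varphi$ if $\ext{\varphi}_W=W$, and call $\varphi$ \emph{valid}
if this holds for all $W$. In a fixed model, each clause determines the
truth set of a formula from the truth sets of its immediate subformulae.
Hence we have the following \emph{replacement property}: exchanging
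subformulae for others with the same truth sets in $W$ leaves the truth
set of the whole formula in $W$ unchanged.

Let $\cdep\varphi$ denote $\dep(\,;\varphi)$ in $\LD$ and
$\varphi\ind\varphi$ in $\LI$. In both cases it says that the truth value
of $\varphi$ is constant on $W$. Put
\[
\ubox\varphi:=\varphi\wedge\cdep\varphi,\qquad
\udiam\varphi:=\neg\ubox\neg\varphi .
\]
These say, respectively, that $\varphi$ is true at every world and at some
world of $W$.

\subsection{The logics $\D$ and $\I$}

The formulae of $\D$ are built by $\wedge$ and $\vee$ from $p$, $\neg p$,
$\dep(\bar p;q)$ and $\neg\dep(\bar p;q)$. Those of $\I$ are built by
$\wedge$ and $\vee$ from $p$, $\neg p$ and $\bar p\ind_{\bar r}\bar q$.
All arguments of $\dep$ and $\ind$ are now proposition symbols.
Satisfaction by a model, viewed as a \emph{team}, is defined by
\[
\begin{array}{lcl}
W\Vdash p &\text{iff}& w(p)=1\text{ for all }w\in W,\\
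W\Vdash\neg p &\text{iff}& w(p)=0\text{ for all }w\in W,\\
W\Vdash\neg\dep(\bar p;q) &\text{iff}& W=\emptyset,\\
W\Vdash\varphi\wedge\psi &\text{iff}& W\Vdash\varphi\text{ and }W\Vdash\psi,\\
W\Vdash\varphi\vee\psi &\text{iff}& W=U\cup V\text{ for some }
U\Vdash\varphi\text{ and }V\Vdash\psi .
\end{array}
\]
The atoms $\dep(\bar p;q)$ and $\bar p\ind_{\bar r}\bar q$ are satisfied
by $W$ under the two conditions listed in the previous subsection. In
particular, the constancy atom $\cdep p$ is available in both logics.
An immediate induction shows that $\emptyset$ satisfies every formula.

\section{Expressive power and compositional translations}\label{express}

Throughout this section, $L$ is either of $\D,\I$, and $L'$ is either of
$\LD,\LI$. A \emph{translation} $T$ maps formulae of $L$ to formulae of
$L'$. It is \emph{sound} if, for all $W$ and $\varphi$,
\[
W\Vdash\varphi\quad\text{iff}\quad W\models T(\varphi).
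\]

\subsection{Strict containment}

We first recall why sound translations exist at all. The proof uses
characteristic formulae, a route already indicated in
\cite[Section~6.3]{GK}, and we claim no novelty for it. The next subsection
does not depend on it.

\begin{theorem}[\cite{GK}]
There is a computable sound translation from $L$ into $L'$. However, no
formula of $L$ is satisfied by exactly the models $W$ with
$W\models\neg\cdep p$.
\end{theorem}

\begin{proof}
Let $\Phi$ be the set of symbols in a formula $\varphi$ of $L$, and let
$W|_\Phi$ consist of the restrictions to $\Phi$ of the worlds of $W$.
By induction on formulae over $\Phi$, we have $W\Vdash\varphi$ iff
$W|_\Phi\Vdash\varphi$. For the step $\vee$, note that restriction takes
covers of $W$ to covers of $W|_\Phi$, and that every cover of $W|_\Phi$ is
the restriction of its preimage. For $s\in\{0,1\}^\Phi$, let $\tau_s$ be
the conjunction of the literals true under $s$, and set
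\[
T(\varphi):=\bigvee_{X\subseteq\{0,1\}^\Phi,\ X\Vdash\varphi}
\Bigl(\bigwedge_{s\in X}\udiam\tau_s\ \wedge
\bigwedge_{s\notin X}\neg\udiam\tau_s\Bigr).
\]
This formula is found by a finite search. Its disjunct for $X$ is true at
a world of $W$ iff $W|_\Phi=X$. So the soundness condition holds for
nonempty $W$, and for $W=\emptyset$ both its sides are true.

For the second claim, observe by induction that $W\Vdash\varphi$ and
$w\in W$ imply $\{w\}\Vdash\varphi$. Indeed, singletons satisfy all
dependence and independence atoms, and the cases of literals, negated
atoms and $\wedge$ are immediate. For $\vee$, the world $w$ lies in one
part of the cover, so $\{w\}$ satisfies one disjunct, and $\emptyset$
satisfies the other. The formula $\neg\cdep p$ lacks this property, as it
holds in some models with two worlds and in no singleton.
\end{proof}

\subsection{No sound translation is compositional}

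An \emph{operator term} of $L'$ is a formula in which placeholders may
occur as atoms. A compositional translation in the sense of \cite{GK}
renders each operator of $L$, at each arity, by a fixed operator term, and
maps each $p$ to a formula containing no symbol other than $p$. We keep
just one of these requirements.

\begin{definition}
A translation $T$ is \emph{compositional for disjunction} if there is an
operator term $\psi(X,Y)$ of $L'$ such that
$T(\alpha\vee\beta)=\psi(T(\alpha),T(\beta))$ for all formulae
$\alpha,\beta$ of $L$.
\end{definition}

\begin{theorem}\label{noncomp}
No sound translation from $L$ into $L'$ is compositional for disjunction.
In particular, neither $\D$ nor $\I$ has a sound compositional translation
into $\LD$ or $\LI$.
\end{theorem}

\begin{proof}
Let $W=\{u,v\}$, where $u(p)=1$ and $v(p)=0$. None of the four formulae
$\alpha$ in the table below is satisfied by $W$. For each of them,
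therefore, $W\Vdash\alpha\vee p$ iff $\{v\}\Vdash\alpha$, and
$W\Vdash\alpha\vee\neg p$ iff $\{u\}\Vdash\alpha$. This gives four
different rows:
\[
\begin{array}{c|cc}
\alpha & W\Vdash\alpha\vee p & W\Vdash\alpha\vee\neg p\\ \hline
p\wedge\neg p & \text{no} & \text{no}\\
p & \text{no} & \text{yes}\\
\neg p & \text{yes} & \text{no}\\
\cdep p & \text{yes} & \text{yes}
\end{array}
\]
Suppose that $T$ is sound and compositional for disjunction. By soundness,
the four truth sets $\ext{T(\alpha)}_W$ are proper subsets of $W$. There
are only three such subsets, so $\ext{T(\alpha)}_W=\ext{T(\beta)}_W$ for
two distinct formulae $\alpha,\beta$ of the table. By compositionality and
the replacement property,
$\ext{T(\alpha\vee\gamma)}_W=\ext{T(\beta\vee\gamma)}_W$ for every
$\gamma$. By soundness again, $\alpha$ and $\beta$ have the same row,
which is a contradiction.
\end{proof}

\section{Axiomatizations and completeness}\label{axioms}

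\subsection{The axiomatic systems}

A \emph{type} over a tuple $\bar\varphi$ is a conjunction that contains,
for each formula in the tuple, either that formula or its negation. The
only type over the empty tuple is $\top$. Let $\conj(\bar\varphi)$ be the
set of types over $\bar\varphi$, and let $\dnf(\bar\varphi)$ consist of
the disjunctions of its subsets, the empty disjunction being $\bot$.

The systems $\AX(\LD)$ and $\AX(\LI)$ of \cite{GK} share the following
schemata, with $\cdep$ read as appropriate to the language.
\[
\begin{array}{ll}
\text{Ax0} & \text{a complete set of axioms for propositional logic}\\
\text{Ax1} & \cdep\top\\
\text{Ax2} & \cdep\varphi\leftrightarrow\cdep\neg\varphi\\
\text{Ax3} & \cdep(\varphi\wedge\cdep\varphi)\\
\text{Ax4} & \cdep\varphi\wedge\cdep\psi\to\cdep(\varphi\wedge\psi)\\
\text{Ax5} & \varphi\wedge\cdep\varphi\wedge\cdep(\varphi\to\psi)\to\cdep\psi
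\end{array}
\]
Their rules are Modus Ponens and EQ: from
$\vdash\varphi\leftrightarrow\psi$ infer
$\vdash\cdep\varphi\leftrightarrow\cdep\psi$. In addition, each system has
\emph{defining axioms} for its operator. In $\AX(\LD)$ these are, for all
nonempty $\bar\varphi$,
\[
\dep(\bar\varphi;\psi)\ \leftrightarrow
\bigvee_{\chi\in\dnf(\bar\varphi)}\ubox(\chi\leftrightarrow\psi).
\]
In $\AX(\LI)$ they are
\[
\bar\varphi\ind_{\bar\theta}\bar\psi\ \leftrightarrow\
\bigwedge_{\alpha,\beta,\gamma}
\bigl(\udiam(\gamma\wedge\alpha)\wedge\udiam(\gamma\wedge\beta)
\to\udiam(\gamma\wedge\alpha\wedge\beta)\bigr),
\]
where $\alpha$, $\beta$, $\gamma$ range over $\conj(\bar\varphi)$,
$\conj(\bar\psi)$, $\conj(\bar\theta)$, respectively.

\begin{lemma}\label{sound}
Both systems are sound.
\end{lemma}

\begin{proof}
Ax1, Ax2 and Ax4 hold because $\top$ is constant and Boolean combinations
of constant formulae are constant. Ax3 holds because $\ubox\varphi$ is
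true everywhere or nowhere. If the antecedent of Ax5 is true, then
$\varphi$ is true everywhere, so $\psi$ has the same truth set as the
constant formula $\varphi\to\psi$. Both rules clearly preserve validity.

Each world satisfies exactly one type over a given tuple, and two worlds
agree on the tuple iff they satisfy the same type. Thus
$\dep(\bar\varphi;\psi)$ is true iff $\ext{\psi}_W$ is a union of truth
sets of types over $\bar\varphi$, as its defining axiom states. The
defining axiom for $\ind$ restates the truth clause, with $\gamma$ the
common type of $u$ and $v$ over $\bar\theta$, with $\alpha$ the type of
$u$ over $\bar\varphi$, and with $\beta$ the type of $v$ over $\bar\psi$.
\end{proof}

\subsection{A direct completeness proof}

Fix either system. A set of formulae is \emph{consistent} if no finite
conjunction of its members has a provable negation. We use Lindenbaum's
lemma of propositional logic: every consistent set extends to a maximal
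consistent set (MCS). An MCS contains all theorems, and membership in it
obeys the truth tables for $\neg$ and $\to$. Consequently, a set $N$ that
contains all theorems and is closed under Modus Ponens is the intersection
of the MCSs extending it, since $N\cup\{\neg\varphi\}$ is consistent
whenever $\varphi\notin N$.

\begin{theorem}\label{complete}
$\AX(\LD)$ and $\AX(\LI)$ are sound and complete for the validities of
$\LD$ and $\LI$, respectively. Moreover, every consistent set of formulae
is true at some world of some model.
\end{theorem}

\begin{proof}
By Lemma~\ref{sound} and Lindenbaum's lemma, it suffices to satisfy a
given MCS $\Gamma$. Put
\[
N:=\{\varphi\mid\varphi\in\Gamma\text{ and }\cdep\varphi\in\Gamma\},
\]
and let $S$ be the set of MCSs extending $N$, so that $\Gamma\in S$.
If $\vdash\varphi$, then $\vdash\varphi\leftrightarrow\top$, and hence
$\vdash\cdep\varphi$ by EQ and Ax1. Thus $N$ contains all theorems. By
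Ax5 it is closed under Modus Ponens. Therefore $N=\bigcap S$.

Call $\varphi$ \emph{constant on $S$} if it belongs to all members of $S$
or to none, that is, if $\varphi\in N$ or $\neg\varphi\in N$. By Ax2, this
is equivalent to $\cdep\varphi\in\Gamma$. So Ax3 shows that $\ubox\varphi$
and $\ubox\neg\varphi$ are always constant on $S$. The same is then true
of $\cdep\varphi$, which by Ax2 is provably equivalent to their
disjunction. Hence, for every $\Delta\in S$,
\begin{equation}\label{key}
\cdep\varphi\in\Delta\quad\text{iff}\quad\cdep\varphi\in\Gamma
\quad\text{iff}\quad\varphi\text{ is constant on }S.
\end{equation}

For $\Delta\in S$, let $w_\Delta$ be the assignment that makes true exactly
the proposition symbols in $\Delta$, and let
$W:=\{w_\Delta\mid\Delta\in S\}$. Call $\varphi$ \emph{faithful} if, for all
$\Delta\in S$,
\[
W,w_\Delta\models\varphi\quad\text{iff}\quad\varphi\in\Delta .
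\]
Proposition symbols are faithful, and faithfulness is preserved by $\neg$
and $\to$. A faithful formula is constant on $W$ iff it is constant on
$S$, so by \eqref{key} faithfulness is also preserved by $\cdep$.

Finally, let $\delta$ be any other application of $\dep$ or $\ind$ to
faithful arguments, and let $\delta\leftrightarrow\rho$ be its defining
axiom. The formula $\rho$ is built from those arguments and proposition
symbols by $\neg$, $\to$ and $\cdep$, so it is faithful. Since
$\delta\leftrightarrow\rho$ is valid and belongs to every $\Delta\in S$,
the formula $\delta$ is faithful too. By induction all formulae are
faithful, and so $\Gamma$ is true at $W,w_\Gamma$.
\end{proof}

The model construction never uses Ax4. This confirms Fan's observation,
reported in \cite[Section~7.1]{GK}, that the axiom is redundant.

\section{Concluding remarks}\label{conclusion}

The proof of Theorem~\ref{noncomp} uses soundness in a single model, and
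all it uses about the target logic is the replacement property for truth
sets. Adding further modalities with this property therefore cannot make a
compositional translation possible.

Nor is it essential that $W\Vdash\varphi$ is matched with the truth of
$T(\varphi)$ at \emph{all} worlds. Suppose only that, in the two-world
model $W$ of the proof, the set $\ext{T(\varphi)}_W$ determines whether
$W\Vdash\varphi$; truth at a designated world is one example. Since
$W\Vdash p\vee\neg p$, the four formulae of the table must all avoid the
truth set $\ext{T(p\vee\neg p)}_W$. Again only three truth sets remain for
them, and the same contradiction follows.

\begin{thebibliography}{ABB+26}

\bibitem[ABB+26]{ABBBK}
Maria Aloni, Alexandru Baltag, Johan van Benthem, Nick Bezhanishvili, and
S{\o}ren Brinck Knudstorp.
\newblock Teams, truthmakers, translations.
\newblock arXiv:2610.15680, 2026.

\bibitem[BdRV01]{BRV}
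Patrick Blackburn, Maarten de Rijke, and Yde Venema.
\newblock {\em Modal Logic}.
\newblock Cambridge University Press, 2001.

\bibitem[CH01]{CH}
Peter Cameron and Wilfrid Hodges.
\newblock Some combinatorics of imperfect information.
\newblock {\em Journal of Symbolic Logic}, 66(2):673--684, 2001.

\bibitem[Dem97]{Demri}
St\'ephane Demri.
\newblock A completeness proof for a logic with an alternative necessity
operator.
\newblock {\em Studia Logica}, 58(1):99--112, 1997.

\bibitem[Fan19]{Fan}
Jie Fan.
\newblock A modal logic of supervenience.
\newblock {\em Notre Dame Journal of Formal Logic}, 60(2):283--309, 2019.

\bibitem[FWvD15]{FWD}
Jie Fan, Yanjing Wang, and Hans van Ditmarsch.
\newblock Contingency and knowing whether.
\newblock {\em Review of Symbolic Logic}, 8(1):75--107, 2015.

\bibitem[GK18]{GK}
Valentin Goranko and Antti Kuusisto.
\newblock Logics for propositional determinacy and independence.
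\newblock {\em Review of Symbolic Logic}, 11(3):470--506, 2018.
\newblock Section numbers refer to arXiv:1609.07398.

\bibitem[Hod97]{Hodges}
Wilfrid Hodges.
\newblock Compositional semantics for a language of imperfect information.
\newblock {\em Logic Journal of the IGPL}, 5(4):539--563, 1997.

\bibitem[Hum95]{Hum}
Lloyd Humberstone.
\newblock The logic of non-contingency.
\newblock {\em Notre Dame Journal of Formal Logic}, 36(2):214--229, 1995.

\bibitem[KMSV14]{KMSV}
Juha Kontinen, Julian-Steffen M\"uller, Henning Schnoor, and Heribert Vollmer.
\newblock Modal independence logic.
\newblock In {\em Advances in Modal Logic 10}, pages 353--372, 2014.

\bibitem[MR66]{MR}
Hugh Montgomery and Richard Routley.
\newblock Contingency and non-contingency bases for normal modal logics.
\newblock {\em Logique et Analyse}, 9(35):318--328, 1966.

\bibitem[Yan17]{Yang}
Fan Yang.
\newblock Uniform definability in propositional dependence logic.
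\newblock {\em Review of Symbolic Logic}, 10(1):65--79, 2017.

\bibitem[YV16]{YV}
Fan Yang and Jouko V\"a\"an\"anen.
\newblock Propositional logics of dependence.
\newblock {\em Annals of Pure and Applied Logic}, 167(7):557--589, 2016.

\end{thebibliography}

\end{document}
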